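\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage[centertableaux]{ytableau}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbf C}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title{Schubert modules for isotropic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Kra\'skiewicz--Pragacz realization of Schubert polynomials as characters does not extend to types B, C, and D over the natural parabolic superalgebra. More precisely, for a strict partition $\lambda$ with all parts larger than $k$, the theta polynomial $\Theta_\lambda$ is the character of a module of Kra\'skiewicz--Pragacz type if and only if $k \leq 1$ or consecutive parts of $\lambda$ differ by exactly two.
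\end{abstract}

\section{Introduction}

The Schur polynomials represent the Schubert classes of Grassmannians, and they are also the characters of the irreducible polynomial representations of the general linear group. Answering a question of Lascoux, Kra\'skiewicz and Pragacz \cite{KP} extended this coincidence to the flag variety: every Schubert polynomial is the character of a module for the upper triangular matrices, generated inside a tensor space by one weight vector. These modules have since been used to prove positivity theorems \cite{Watanabe}, extended to superspaces \cite{Sam}, and given new filtrations \cite{Anderson}. (For a survey, see \cite{Pragacz}.)

For the other classical groups, Schubert classes are represented by the polynomials $\mathfrak B_w$, $\mathfrak C_w$, and $\mathfrak D_w$ of Billey and Haiman \cite{BH}, which involve two sets of variables $x$ and $z$. For the Grassmannian of isotropic $(n-k)$-planes in a symplectic $2n$-space, they are the \emph{theta polynomials} $\Theta_\lambda(x;z_1, \dots, z_k)$ of Buch, Kresch, and Tamvakis \cite{BKT1, Tamvakis}. When $k=0$, these are the Schur $Q$-functions, which Sergeev \cite{Sergeev} realized as characters of the queer Lie superalgebra. When $k>0$, the specializations at $z=0$ have crystal models \cite{HPS}, but we know of no modules for the polynomials themselves beyond those that come from type A. It is natural to ask whether the theorems of Kra\'skiewicz--Pragacz and Sergeev are two cases of a single theorem about all Billey--Haiman polynomials.

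The polynomials of degree one indicate which algebra should act. They are the characters of a flag $V \subset V \oplus \CC \subset V \oplus \CC^2 \subset \cdots$, where $V$ is the natural module of the queer superalgebra, so we take the stabilizer $\p$ of this flag and of the queer structure on $V$. We call a $\p$-module a \emph{Schubert module} if it is generated in its largest $z$-degree and its socle lies in $z$-degree zero. A submodule of a tensor space generated by a weight vector has both properties. This formulation of the question is ours, and we have not seen the question treated in print.

Our main result answers it in the negative and locates the failure. Let $\lambda$ be a strict partition with all parts larger than $k$. If $k \leq 1$, or if consecutive parts of $\lambda$ differ by exactly two, then $\Theta_\lambda$ is the character of a Schubert module. In every other case, no multiple of $\Theta_\lambda$ is such a character (see Theorem~\ref{thm-main}). Thus Sergeev's theorem extends from $k=0$ to $k=1$ for these partitions, but counterexamples occur in each of the types B, C, and D once $k \geq 2$. Both directions come from comparing a proposed branching rule, which keeps half of each isotypic component at each step, with the relations among the different ways of adding two boxes.

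In \S2 we review theta polynomials and the queer superalgebra and define Schubert modules. In \S3 we compute the effect of exchanging two boxes. We apply this in \S4 to obtain a trace obstruction for $k \geq 2$, a construction for $k=1$, and the main theorem. Some remaining questions appear in \S5.

\section{Preliminaries}

We work over $\CC$. See \cite[III.8]{Macdonald} for Schur $Q$-functions and \cite{CW} for Lie superalgebras. Modules and submodules are $\mathbf Z/2$-graded, and operators act on tensor products by the sign rule. Dimensions, traces, and characters are taken without signs.

\subsection{Theta polynomials}

We identify a strict partition with its shifted diagram. The \emph{content} of the box in row $i$ and column $j \geq i$ is $j-i$, so a box added to row $i$ of $\mu$ has content $\mu_i$. A \emph{tableau} of shape $\nu/\mu$ is an ordering $t=(b_1, \dots, b_d)$ of its boxes such that each $\mu + b_1 + \dots + b_a$ is a strict partition. An exchange of $b_a$ and $b_{a+1}$ is \emph{admissible} if it gives another tableau. Any two tableaux of the same shape are connected by admissible exchanges.

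Let $(b,b')$ be a tableau with contents $c,c'$. Its shape is a \emph{horizontal domino} if $c'=c+1$ and a \emph{vertical domino} if $c'=c-1$. Otherwise $|c-c'| \geq 2$, the exchange is admissible, and we call the shape \emph{disconnected}.

Fix $k \geq 0$, and let $e_i$ and $h_i$ be the elementary and complete symmetric polynomials in $k$ variables. Set $\vartheta_p = \sum_i Q_{p-i}(x)e_i(z)$. For a sequence $\alpha = (\alpha_1, \dots, \alpha_r)$ of integers larger than $k$, define
\begin{equation} \label{eq-theta}
\Theta_\alpha = \prod_{i<j} \frac{1-R_{ij}}{1+R_{ij}} \cdot \vartheta_{\alpha_1} \cdots \vartheta_{\alpha_r} = \sum_{\beta \in \{0, \dots, k\}^r} Q_{\alpha - \beta}(x)\, e_{\beta_1}(z) \cdots e_{\beta_r}(z),
\end{equation}
where the $R_{ij}$ are the raising operators. Since $Q$-functions are alternating in positive indices, $\Theta_\alpha$ is alternating in $\alpha$.

Throughout, $\lambda$ is a strict partition with $r$ parts, all larger than $k$, and $\mu = \lambda - (k^r)$.

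\begin{thm}[\cite{BH, BKT1, BKT2}] \label{thm-bkt}
We have $\Theta_\lambda = \mathfrak C_w$ and $2^{-r}\Theta_\lambda = \mathfrak B_w$ for a signed permutation $w$ whose only descent is at $k$. If $k \geq 2$, then $2^{-r}\Theta_\lambda$ is also a Schubert polynomial of type D.
\end{thm}

We will need the terms in the three largest $z$-degrees.

\begin{prop} \label{prop-top}
Let $\nu/\mu$ have at most two boxes, all in the first $r$ rows. The coefficient of $Q_\nu$ in $(z_1 \cdots z_k)^{-r}\Theta_\lambda$ is the following polynomial in $z_1^{-1}, \dots, z_k^{-1}$:
\[\begin{array}{c|ccccc}
\nu/\mu & \text{empty} & \text{one box} & \text{horizontal} & \text{vertical} & \text{disconnected}\\ \hline
& 1 & e_1 & e_2 & h_2 & e_1^2
\end{array}\]
No other $Q$-functions occur in $z$-degree at least $kr-2$.
\end{prop}
\begin{proof}
Replacing $\beta$ by $(k^r)-\beta$ in \eqref{eq-theta} gives the sum $\sum_\beta Q_{\mu+\beta} \prod_i e_{\beta_i}(z^{-1})$. Suppose $|\beta| \leq 2$ and $\mu+\beta$ is not strict. Then either it has a repeated entry, so that the term vanishes, or $\mu_i = \mu_{i+1}+1$ and $\beta_{i+1}=2$ for some $i$. The latter term changes the coefficient of the vertical domino in rows $i$ and $i+1$ from $e_1^2$ to $e_1^2-e_2=h_2$.
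\end{proof}

\begin{ex} \label{ex-43}
Let $k=2$ and $\lambda = (4,3)$, so that $w = 3\,4\,\bar 2\,\bar 1$ and $\mu = (2,1)$. Then
\[\Theta_{43} = Q_{21}e_2^2 + Q_{31}e_1e_2 + Q_{41}e_2 + Q_{32}h_2 + Q_{42}e_1 + Q_{43}.\]
The third and fourth terms come from two dominoes with the same first box:
\[\ytableaushort{{}{}b{b'},\none{}} \qquad\qquad \ytableaushort{{}{}b,\none{}{b'}}\]
\end{ex}

\subsection{The queer superalgebra}

Fix $N \geq |\lambda|$, and let $V = \CC^{N|N}$ have an odd involution $J$. The \emph{queer superalgebra} $\q$ consists of the endomorphisms of $V$ that supercommute with $J$. A $\q$-module is \emph{polynomial} if it embeds in a finite sum of tensor powers of $V$ and their parity shifts.

\begin{thm}[\cite{Sergeev}] \label{thm-sergeev}
Polynomial $\q$-modules are completely reducible. Up to parity shift, the simple ones $V(\nu)$ are indexed by strict partitions $\nu$ with $\ell \leq N$ parts, and $\ch V(\nu) = 2^{-\lfloor \ell/2 \rfloor}Q_\nu$. The endomorphism superalgebra of $V(\nu)$ is $\CC$ if $\ell$ is even and a Clifford algebra on one generator if $\ell$ is odd.
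\end{thm}

In particular, tensoring $V(\mu)$ with a simple module for the Clifford algebra on $2\lfloor r/2 \rfloor$ generators gives a module with character $Q_\mu$ whose endomorphisms form a Clifford algebra on $r$ generators.

Let $L$ be a polynomial module. On $L \otimes V^{\otimes d}$, let $s_a$ exchange the $a$th and $(a+1)$st copies of $V$, and let $C_a$ act as $J$ on the $a$th copy. We also use the Jucys--Murphy operators.

\begin{thm}[\cite{HKS, Nazarov}] \label{thm-jm}
There is an even $\q$-endomorphism $y$ of $L \otimes V$, natural with respect to even and odd homomorphisms in $L$, with the following properties.
\begin{enumerate}[(a)]
\item On the $V(\nu+b)$-isotypic component of $V(\nu) \otimes V$, we have $y^2 = c(c+1)$, where $c$ is the content of $b$.
\item Let $y_a$ act on $L \otimes V^{\otimes d}$ as the operator $y$ for the module $L \otimes V^{\otimes (a-1)}$. Then the $y_a$ commute, $y_aC_a = -C_ay_a$, $y_aC_{a'} = C_{a'}y_a$ for $a \neq a'$, and
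\[s_ay_a = y_{a+1}s_a - 1 - C_aC_{a+1}.\]
\end{enumerate}
\end{thm}

Write $D_a = C_ay_a$. We abbreviate $s_1$ to $s$, and we drop the subscripts on $C$ and $D$ when $d=1$.

From now on, we add boxes only in the first $r$ rows, so all contents are positive. If $L$ is $V(\mu)$-isotypic, let $L[b]$ be the $V(\mu+b)$-isotypic component of $L \otimes V$. For a tableau $t$, let $L[t] = L[b_1] \cdots [b_d]$. The $V(\nu)$-isotypic component of $L \otimes V^{\otimes d}$ is then $L[\nu] = \bigoplus_t L[t]$, summed over the tableaux of shape $\nu/\mu$. By the Pieri rule,
\begin{equation} \label{eq-pieri}
\ch L = mQ_\mu \quad \Longrightarrow \quad \ch L[t] = 2^dmQ_\nu.
\end{equation}
On $L[t]$, the odd operators $C_1, D_1, \dots, C_d, D_d$ anticommute with each other, and their squares are nonzero scalars. For odd operators $g$ and $h$, write $\langle g,h \rangle = \frac12(gh+hg)$.

\subsection{Schubert modules}

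Let $Z$ be an even space with basis $f_1, \dots, f_k$, and let $U = V \oplus Z$. Let $\mathfrak b \subset \gl(Z)$ be spanned by the matrix units $E_{aa'}$ with $a \leq a'$, and define
\[\p = \q \oplus \mathfrak b \oplus \Hom(Z,V) \subset \gl(U).\]
For $v \in V$, let $v^{(a)} \in \Hom(Z,V)$ send $f_a$ to $v$ and the other basis vectors to $0$. These elements supercommute with each other.

We consider finite-dimensional $\p$-modules that are polynomial over $\q$ and on which each $E_{aa}$ is diagonalizable with nonnegative integer eigenvalues. The variable $z_a$ records these eigenvalues in the character. For instance, $\ch \bigwedge^p U = \vartheta_p$, and $V \oplus \langle f_1, \dots, f_i \rangle$ has character $Q_1 + z_1 + \dots + z_i$, the Billey--Haiman polynomial of the $i$th simple reflection.

\begin{defn}
Such a module is a \emph{Schubert module} if
\begin{enumerate}[(S1)]
\item it is generated by its component of largest $z$-degree, and
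\item every nonzero submodule contains a nonzero vector of $z$-degree $0$.
\end{enumerate}
\end{defn}

\begin{rmk} \label{rmk-tensor}
Since $\p$ never raises the $z$-degree, a module generated by a weight vector satisfies (S1). A submodule of a sum of copies of $U^{\otimes d}$ with $d \leq N$ satisfies (S2). Indeed, a weight vector involving $f_a$ omits some basis vector $v$ of $V$, and then $v^{(a)}$ does not kill it. Hence any module built in the manner of \cite{KP} is a Schubert module, although a Schubert module is not required to arise in this way.
\end{rmk}

\section{Adding boxes}

In this section, $L$ is a $V(\mu)$-isotypic polynomial module. Statements about the first two boxes of a tableau also apply in positions $a$ and $a+1$, after replacing $L$ by $L[b_1, \dots, b_{a-1}]$.

\subsection{Exchanging two boxes}

Let $(b,b')$ be a tableau with contents $c,c'$. Set $q = c(c+1)$, $q' = c'(c'+1)$, and $\Delta = q'-q \neq 0$. On $L[b,b']$, define
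\[\gamma = C_1-C_2, \qquad \delta = D_1-D_2, \qquad A = \gamma\delta/\Delta.\]
Then $\gamma$ and $\delta$ anticommute, $\gamma^2 = 2$, and $\delta^2 = -(q+q')$. Hence $A^2 = 2(q+q')/\Delta^2$ and
\begin{equation} \label{eq-a2}
1-A^2 = \big((c-c')^2-1\big)(c+c')(c+c'+2)/\Delta^2.
\end{equation}
Since $\gamma$ is invertible and anticommutes with $s$, the two eigenspaces of $s$ on any $L[\nu]$ have equal dimension.

The next proposition is a form of Nazarov's seminormal formula \cite{Nazarov}. We derive it to fix the signs.

\begin{prop} \label{prop-seminormal}
If $(b,b')$ is a domino, then $s=A$ on $L[b,b']$. Otherwise $s = A + \Phi$, where $\Phi \colon L[b,b'] \to L[b',b]$ is an isomorphism that interchanges $C_1$ with $C_2$ and $D_1$ with $D_2$.
\end{prop}
\begin{proof}
Two applications of Theorem~\ref{thm-jm}(b) give
\[sy_1^2 = y_2^2s - \big(y_1+y_2+C_1C_2(y_1-y_2)\big) = y_2^2s - \gamma\delta.\]
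Thus the diagonal block of $s$ on $L[b,b']$ is $A$. For a domino, there is no other block. Otherwise, the off-diagonal blocks of the relations between $s$, $C_a$, and $y_a$ give the intertwining property. Since $s^2=1$, the composite of the two off-diagonal blocks is $1-A^2$, which is nonzero by \eqref{eq-a2}.
\end{proof}

\begin{cor} \label{cor-span}
Let $t$ be a tableau of shape $\nu/\mu$ with $d$ boxes.
\begin{enumerate}[(a)]
\item The $\Sym_d$-translates of $L[t]$ span $L[\nu]$.
\item Suppose the connected components of $\nu/\mu$ are columns, and $t$ lists them one at a time. Let $G \subset \Sym_d$ be the corresponding Young subgroup. Then $L[t]$ is $G$-stable, and $L[\nu]$ is the $\Sym_d$-module induced from it.
\end{enumerate}
\end{cor}
\begin{proof}
If $t'$ is obtained from $t$ by an admissible exchange in position $a$, then $L[t'] \subset L[t] + s_aL[t]$. This proves (a). In (b), the generators of $G$ act on dominoes, so they preserve $L[t]$. The induced module surjects onto $L[\nu]$ by (a), and the dimensions agree by \eqref{eq-pieri} since there are $[\Sym_d:G]$ tableaux.
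\end{proof}

\subsection{Submodules and traces}

\begin{prop} \label{prop-submodule}
A $\q$-submodule of $L[b]$ that is stable under $C$ and $y$ equals $L'[b]$ for some submodule $L' \subset L$.
\end{prop}
\begin{proof}
The operators $C$ and $D$ generate a copy of $\operatorname{End}(\CC^{1|1})$ that supercommutes with $\q$. By \eqref{eq-pieri}, $V(\mu)[b]$ is therefore isomorphic to $V(\mu+b) \otimes \CC^{1|1}$, up to parity. This is simple under $\q$, $C$, and $D$. Its endomorphism superalgebra has the same dimension as that of $V(\mu)$, because $\mu$ and $\mu+b$ both have $r$ parts. Hence the faithful functor $L \mapsto L[b]$ is also full when we remember $C$ and $D$. The given submodule is the image of an even idempotent commuting with $\q$, $C$, and $D$, and this idempotent comes from $L$.
\end{proof}

\begin{prop} \label{prop-trace}
Let $T$ be an even $\q$-endomorphism of $L[b]$, and let $\tau = \tr(yT)/\dim L[b]$. Then the trace of $A(T \otimes 1)$ on $L[b,b']$ is $\tau \dim L[b,b']/\Delta$.
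\end{prop}
\begin{proof}
We have $\gamma\delta = y_1 + y_2 - C_1D_2 - C_2D_1$, and $T \otimes 1$ commutes with $C_2$ and $y_2$. Conjugation by $C_2$ negates the second term, and conjugation by $y_2$ negates the last two, so only $y_1$ contributes to the trace. The generalized eigenspaces of $yT$ are $\q$-submodules of $L[b]$, and by \eqref{eq-pieri}, applying $[b']$ multiplies all their dimensions by the same factor. The claim follows.
\end{proof}

\subsection{Symmetric tensors}

Suppose $(b,b')$ is disconnected, and define
\[\Psi = \Phi(1-A)^{-1} \colon L[b,b'] \to L[b',b].\]
Since $(1-s)u = (1-A)u - \Phi u$, the vectors $u$ and $\Psi u$ have the same image in $L \otimes S^2V$. By naturality, $\Psi$ commutes with all endomorphisms of $L$. For a box $b$ of content $c$, define an operator on $L[b]$ by
\[g_b = C - \frac{D}{c+1}, \qquad \text{so that} \qquad g_b^2 = \frac{1}{c+1}.\]

\begin{prop} \label{prop-transport}
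Let $(b,b')$ be a tableau.
\begin{enumerate}[(a)]
\item If it is a vertical domino, then $g_b - sg_bs = \gamma - \delta/c = (1-s)\gamma$ on $L[b,b']$.
\item If it is disconnected and $g = \alpha C_1 + \beta D_1 \neq 0$, then $\Psi g\Psi^{-1}$ is a linear combination of $C_1, D_1, C_2, D_2$ in which the coefficients of $C_2$ and $D_2$ are not both zero.
\item If it is disconnected, then $\langle \Psi g_b \Psi^{-1}, g_{b'} \rangle = 2/(c+c'+2)$ on $L[b',b]$.
\end{enumerate}
\end{prop}
\begin{proof}
The orthogonal projection of $g = \alpha C_1 + \beta D_1$ to the span of $\gamma$ and $\delta$ is
\[g' = \frac{\alpha}{2}\gamma + \frac{\beta q}{q+q'}\delta.\]
The operator $A$ anticommutes with $g'$ and commutes with $g-g'$. In (a), we have $s = A = -\gamma\delta/2c$ and $q+q' = 2c^2$. Thus $g_b - sg_bs = 2g_b' = \gamma - \delta/c = \gamma(1+s) = (1-s)\gamma$.

In the disconnected case, $(1-A)^{-1} = (1+A)/(1-A^2)$ and
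\[(1+A)g(1-A) = (1-A^2)g + 2A^2g' + [A,g] = (1-A^2)g + \xi\gamma + \zeta\delta,\]
where
\[\xi = \alpha A^2 - \frac{2\beta q}{\Delta}, \qquad \zeta = \frac{4\beta q}{\Delta^2} - \frac{2\alpha}{\Delta}.\]
The coefficients of $C_1$ and $D_1$ in this expression are $\alpha - 2q\beta/\Delta$ and $-2\alpha/\Delta + (1-2/\Delta)\beta$. These linear forms in $\alpha$ and $\beta$ have determinant $1-A^2 \neq 0$. Conjugating by $\Phi$ proves (b).

For (c), take $\alpha=1$ and $\beta q = -c$, and pair with $\Phi^{-1}g_{b'}\Phi = C_2 - D_2/(c'+1)$. This gives
\[(1-A^2)\langle \Psi g_b\Psi^{-1}, g_{b'} \rangle = -\xi - c'\zeta = 2(c+c')\big((c-c')^2-1\big)/\Delta^2.\]
Now divide by \eqref{eq-a2}.
\end{proof}

\section{Existence of Schubert modules}

We first find an obstruction for $k \geq 2$ and then construct modules in the cases that it leaves open.

\subsection{The obstruction}

In this subsection, $k \geq 2$ and $M$ is a Schubert module with character $m\Theta_\lambda$ for some rational $m>0$. Let $L$ be its component of largest $z$-degree. By Proposition~\ref{prop-top}, $L$ has the single weight $(z_1 \cdots z_k)^r$ and has $\q$-character $mQ_\mu$. In particular, $E_{1a}L=0$ for $a>1$.

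Applying $v_1^{(a_1)}, \dots, v_d^{(a_d)}$ in turn, with the sign rule, defines $\q$-homomorphisms
\[\varphi_{a_1 \cdots a_d} \colon L \otimes V^{\otimes d} \to M.\]
By (S1), each of them surjects onto a weight space for the $E_{aa}$. Precomposing with an element of $\Sym_d$ permutes the subscripts. Since $[E_{1a}, v^{(1)}] = -v^{(a)}$ for $a>1$, we have
\begin{equation} \label{eq-borel}
E_{1a}\varphi_1 = -\varphi_a, \qquad E_{12}\varphi_{11} = -\varphi_{12}(1+s).
\end{equation}
Let $K = \ker \varphi_1$. By \eqref{eq-borel}, every $\varphi_a$ kills $K$. By Proposition~\ref{prop-top} and \eqref{eq-pieri}, $K_b = K \cap L[b]$ has half the dimension of $L[b]$.

For a shape $\nu/\mu$ with two boxes, write
\[Y = L[\nu], \qquad K_1 = Y \cap (K \otimes V), \qquad K_2 = sK_1.\]
Then $K_1$ is $C_2$-stable and has half the dimension of $Y$. Both $\varphi_{11}$ and $\varphi_{12}$ kill $K_1+K_2$. Proposition~\ref{prop-top} gives
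\begin{equation} \label{eq-dims}
\frac{\dim \varphi_{12}(Y)}{\dim Y} = \frac14, \qquad
\frac{\dim \varphi_{11}(Y)}{\dim Y} = \begin{cases} 0 & \text{if $\nu/\mu$ is horizontal,}\\ 1/4 & \text{if $\nu/\mu$ is vertical,}\\ 1/8 & \text{if $\nu/\mu$ is disconnected.} \end{cases}
\end{equation}

\begin{prop} \label{prop-split}
If $b$ is the first box of a domino, then $L[b] = K_b \oplus CK_b$.
\end{prop}
\begin{proof}
Let the domino be $(b,b')$, so $Y = L[b,b']$, and let $Y^\pm$ be the eigenspaces of $s$. If the domino is horizontal, then $\varphi_{11}(Y)=0$, so $\varphi_{12}$ kills $Y^+$ by \eqref{eq-borel}. If it is vertical, we use instead that $\varphi_{11}$ kills $Y^-$. In either case, \eqref{eq-dims} gives a sign $\epsilon$ for which $Y^\epsilon + K_1$ has codimension at least $\frac14 \dim Y$. Hence $I = Y^\epsilon \cap K_1$ has dimension at least $\frac14 \dim Y$. If $u$ and $C_2u$ both lie in $Y^\epsilon$, then $C_1u=C_2u$, so $u=0$. It follows that $K_1 = I \oplus C_2I$.

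Let $\omega = C_1+C_2$, which commutes with $s$ and has square $2$, and let $I' = I \cap \omega I$. We claim that
\[K_1 \cap C_1K_1 = I' \oplus \gamma I'.\]
The right side is stable under $C_1$ and $C_2$ and lies in $I + C_2I$, so it lies in the left side. Conversely, since $\gamma\omega = 2C_1C_2$, an element of the left side can be written as
\[u_1 + (\omega - \gamma)u_2 = (\omega+\gamma)u_3 + \gamma\omega u_4\]
with all $u_i \in I$. Comparing components in $Y^\epsilon$ and $Y^{-\epsilon}$ gives $\omega(u_3-u_2) = u_1$ and $u_2+u_3 = -\omega u_4$. Thus $u_2$ and $u_3$ lie in $I'$, and the element equals $\omega u_3 - \gamma u_2$. This proves the claim.

Now let $K' = K_b \cap CK_b$, so that $K'[b'] = K_1 \cap C_1K_1$. This space is stable under $C_1$, $C_2$, and $y_2$, and by the claim it is stable under $s$. By Theorem~\ref{thm-jm}(b), it is stable under $y_1$. Hence $K'$ is stable under $y$, and Proposition~\ref{prop-submodule} gives $K' = L'[b]$ for some $L' \subset L$.

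Choose a tableau $t$ of shape $\lambda/\mu$ that begins with $b$. Every $\varphi_{a_1 \cdots a_{kr}}$ kills $L'[t]$ because $L'[b] \subset K$. These maps therefore kill the translates of $L'[t]$, which span $L'[\lambda]$ by Corollary~\ref{cor-span}(a). The component of $M$ in $z$-degree $0$ has character $mQ_\lambda$, so the submodule generated by $L'$ does not meet it. By (S2), $L'=0$. Thus $K'=0$, and the result follows by counting dimensions.
\end{proof}

For such a box $b$, let $T_b$ be the involution of $L[b]$ that equals $-1$ on $K_b$ and $1$ on $CK_b$. It is an even $\q$-endomorphism. Set
\[\tau_b = \tr(yT_b)/\dim L[b].\]
We can compute this number from any two-box shape that contains $b$ and whose possible first boxes all begin dominoes.

\begin{prop} \label{prop-tau}
Let $b$ have content $c$.
\begin{enumerate}[(a)]
\item If $b$ begins a horizontal domino, then $\tau_b = -(c+1)$.
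\item If $b$ begins a vertical domino, then $\tau_b = -c$.
\item If distinct boxes $b$ and $b'$ each begin a domino, then $\tau_b = \tau_{b'}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\nu/\mu$ be the domino in (a) and (b), and let it be the disconnected shape $\{b,b'\}$ in (c). By Proposition~\ref{prop-split}, $Y = K_1 \oplus C_1K_1$. Let $T$ equal $-1$ on the first summand and $1$ on the second. We compute $\tr(sT)$ in two ways.

Let $I = K_1 \cap K_2$. Since $\varphi_{12}$ kills $K_1+K_2$, \eqref{eq-dims} gives $\dim I \geq \frac14\dim Y$. Also $I \cap C_2I \subset K_2 \cap C_2K_2 = 0$. Hence $K_1 = I \oplus C_2I$, $K_2 = I \oplus C_1I$, and
\[Y = I \oplus C_1I \oplus C_2I \oplus H, \qquad \text{where } H = C_1C_2I.\]
The operator $s$ preserves $I$ and $H$, exchanges the other two summands, and anticommutes with $C_1C_2$. Therefore
\[\tr(sT) = \tr(s|_H) - \tr(s|_I) = 2\tr(s|_H).\]
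By \eqref{eq-dims}, $\varphi_{12}$ is injective on $H$. By \eqref{eq-borel}, $\varphi_{11}$ is then injective on the $s$-invariants $H^+$. It kills the other eigenspace of $H$ and the other three summands, so $\dim H^+ = \dim \varphi_{11}(Y)$. Using \eqref{eq-dims} again, $\tr(sT)/\dim Y$ equals $-\frac12$, $\frac12$, and $0$ in the three cases.

On the other hand, Propositions~\ref{prop-seminormal} and \ref{prop-trace} show that $\tr(sT)/\dim Y$ equals $\tau_b/\Delta$ for a domino and $(\tau_b - \tau_{b'})/2\Delta$ for a disconnected shape. Since $\Delta = 2(c+1)$ in (a) and $\Delta = -2c$ in (b), the result follows.
\end{proof}

\begin{ex}
In Example~\ref{ex-43}, the box $b$ has content $2$ and begins both kinds of domino. A Schubert module with character $\Theta_{43}$ would have both $\tau_b=-3$ and $\tau_b=-2$.
\end{ex}

\subsection{Trapezoids}

Call $\lambda$ a \emph{trapezoid} if $\lambda_i - \lambda_{i+1}=2$ for $1 \leq i<r$. For these shapes, the required modules are the Schur modules of rectangles. At $z=0$, the character identity below goes back to Worley \cite{Worley}.

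\begin{prop} \label{prop-trapezoid}
Let $\lambda$ be a trapezoid, and let $a = \lambda_r+r-1$. The Schur module of $U$ with $r$ columns of length $a$ is a Schubert module with character $\Theta_\lambda$.
\end{prop}
\begin{proof}
This module is a simple $\gl(U)$-submodule of $U^{\otimes ar}$ with character $\det(\vartheta_{a+j-i})_{i,j=1}^r$ \cite{BR, Sergeev}. It satisfies (S2) by Remark~\ref{rmk-tensor}. Its component of largest $z$-degree is stable under $\gl(V) \oplus \gl(Z) \oplus \Hom(V,Z)$, so by simplicity this component generates it under $\Hom(Z,V)$. This gives (S1).

In terms of raising operators, the character is
\[\prod_{i<j}(1-R_{ij}) \cdot \vartheta_a \cdots \vartheta_a = \prod_{i<j}(1+R_{ij}) \cdot \Theta_{(a^r)}.\]
Represent $\Theta_\alpha$ by the monomial $\xi^\alpha$ in new variables, and let $\rho = (r-1, \dots, 1, 0)$. The right side becomes $(\xi_1 \cdots \xi_r)^{\lambda_r}\xi^\rho \prod_{i<j}(\xi_i+\xi_j)$, in which all exponents exceed $k$. Its antisymmetrization is $(\xi_1 \cdots \xi_r)^{\lambda_r}\prod_{i<j}(\xi_i^2-\xi_j^2)$, which is also the antisymmetrization of $\xi^\lambda$. Since $\Theta_\alpha$ is alternating, the character is $\Theta_\lambda$.
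\end{proof}

\subsection{One variable}

When $k=1$, only symmetric tensors occur, and the obstruction disappears. We will choose relations of degree one that survive every exchange of two boxes. This idea is modelled on Baxter's vacuum vectors for the eight-vertex model \cite{Baxter}.

\begin{prop} \label{prop-one}
If $k=1$, then $\Theta_\lambda$ is the character of a Schubert module.
\end{prop}
\begin{proof}
The shape $\lambda/\mu$ has one box in each row, so its connected components are columns. Let $B$ be the set of their top boxes. By \eqref{eq-theta},
\[\Theta_\lambda = \sum_{\mu \subset \nu \subset \lambda} Q_\nu\, z_1^{|\lambda/\nu|}.\]

Take $L$ with character $Q_\mu$ whose endomorphisms form a Clifford algebra on $r \geq |B|$ generators. The boxes of $B$ have distinct contents, so the Cauchy matrix $(1/(c+c'+2))$ indexed by them is nonsingular. We can therefore choose odd endomorphisms $\theta_b$ and $\eta_b$ of $L$, for $b \in B$, with the same span and with
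\[\langle \theta_b, \theta_{b'} \rangle = -\frac{2}{c+c'+2}, \qquad \langle \eta_b, \theta_{b'} \rangle = \begin{cases} 1 & \text{if } b=b',\\ 0 & \text{otherwise.}\end{cases}\]
The operator $n_b = \theta_b + g_b$ on $L[b]$ then has square zero.

Let $L \otimes S^\bullet V$ be the $\p$-module on which $\Hom(Z,V) = V$ acts by multiplication and $E_{11}$ acts in degree $d$ by $r-d$. Its isotypic components with $\nu \not\subset \lambda$ form a submodule. Let $M$ be the quotient by this submodule and by the submodule generated by the spaces $\im n_b$. Then $M$ satisfies (S1). For $\mu \subset \nu \subset \lambda$, let $W_\nu$ and $M_\nu$ be the $V(\nu)$-isotypic components of $L \otimes S^\bullet V$ and $M$.

We first compute $\ch M_\nu$. By Corollary~\ref{cor-span}(a), $L[t] \to W_\nu$ is surjective for each tableau $t$ of shape $\nu/\mu$. Given $b \in B \cap \nu$, choose $t$ as in Corollary~\ref{cor-span}(b) with $b_1=b$. The kernel of this map is then the sum of the spaces $(1-s_a)L[t]$ with $s_a \in G$. The operator $n_b$ commutes with $s_a$ for $a \geq 2$. If $s \in G$, then Proposition~\ref{prop-transport}(a) gives $n_b - sn_bs = (1-s)\gamma$. The three operators $n_b$, $sn_bs$, and $(1-s)\gamma$ all have square zero, so $n_b$ anticommutes with $(1-s)\gamma$ and preserves its image $(1-s)L[t]$. Thus $n_b$ descends to an operator $\widetilde n_b$ on $W_\nu$.

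Any other tableau beginning with $b$ is reached from $t$ by admissible exchanges that fix the first box, and the corresponding maps $\Psi$ commute with $n_b$. Hence $\widetilde n_b$ can be computed from any such tableau, and
\[M_\nu = W_\nu \Big/ \sum_{b \in B \cap \nu} \im \widetilde n_b.\]
For $b \neq b'$, compare tableaux beginning with $(b,b')$ and $(b',b)$. Proposition~\ref{prop-transport}(c) and the choice of the $\theta_b$ give $\langle \widetilde n_b, \widetilde n_{b'} \rangle = 0$.

Let $j = |B \cap \nu|$. The operators $\widetilde n_b$ and $\eta_b$ for $b \in B \cap \nu$ therefore generate a nondegenerate Clifford algebra on $2j$ generators, in which the $\widetilde n_b$ span a maximal isotropic subspace. It follows that $\dim M_\nu = 2^{-j}\dim W_\nu$. Since $\nu/\mu$ has $j$ connected components, the Pieri rule \cite[III.8]{Macdonald} gives $\ch W_\nu = 2^jQ_\nu$. Hence $\ch M_\nu = Q_\nu$ and $\ch M = \Theta_\lambda$.

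It remains to check (S2). The component of smallest $z$-degree in a nonzero submodule is killed by $V$. It thus suffices to show that for $\nu \neq \lambda$, no nonzero $\q$-submodule $M' \subset M_\nu$ is killed by $V$. Choose a box $f \in \lambda/\nu$ that can be added to $\nu$, and let $d = |\nu/\mu|+1$. For any tableau $t$ of shape $(\nu+f)/\mu$ ending in $f$, we have surjections
\[L[t] \to M_\nu[f] \to M_{\nu+f}.\]
By \eqref{eq-pieri}, the kernel $K'$ of the second map has half the dimension of $M_\nu[f]$.

We claim that, for a suitable $t$, there is an odd operator $n$ on $L[t]$ whose image vanishes in $M_{\nu+f}$ and for which $\langle n, \Gamma \rangle$ is a nonzero scalar for some $\Gamma \in \{C_d, D_d\}$. If $f \notin B$, let $t$ end with the box above $f$ followed by $f$, and take $n$ to be the operator $(1-s)\gamma$ in the last two positions. By Proposition~\ref{prop-transport}(a), $\langle n, C_d \rangle = -1$. If $f \in B$, start with $n_f$ on a tableau beginning with $f$, and move $f$ to the end by admissible exchanges, conjugating by $\Psi$ each time. By Proposition~\ref{prop-transport}(b), the result is $\theta_f$ plus a linear combination of the $C_a$ and $D_a$ that involves $C_d$ or $D_d$. This proves the claim.

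Consequently $L[t] = \im n + \Gamma \im n$. Thus $M_\nu[f] = K' + \Gamma K'$, and this sum is direct by dimension. If $V$ kills $M'$, then $M'[f]$ is a $\Gamma$-stable subspace of $K'$. Hence $M'[f]=0$, and so $M'=0$.
\end{proof}

\begin{ex}
For $\lambda = (5,2)$ and $k=1$, the module has character $Q_{41}z_1^2 + (Q_{51}+Q_{42})z_1 + Q_{52}$. The boxes of $B$ have contents $4$ and $1$, so the construction uses $\theta_b^2 = -\frac15$, $\theta_{b'}^2 = -\frac12$, and $\langle \theta_b, \theta_{b'} \rangle = -\frac27$.
\end{ex}

\subsection{The classification}

We now combine the obstruction with the two constructions.

\begin{thm} \label{thm-main}
Let $\lambda$ be a strict partition with all parts larger than $k$. The following are equivalent.
\begin{enumerate}[(a)]
\item Some Schubert module has character $\Theta_\lambda$.
\item Some Schubert module has character a positive rational multiple of $\Theta_\lambda$.
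\item Either $k \leq 1$ or $\lambda$ is a trapezoid.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (a) implies (b). By Theorem~\ref{thm-sergeev} and Propositions~\ref{prop-trapezoid} and \ref{prop-one}, (c) implies (a).

Suppose that (b) holds and (c) fails. Then $k \geq 2$, and there is a smallest $j \geq 2$ with $\mu_{j-1}-\mu_j \neq 2$. The box $b$ that can be added to the first row of $\mu$ begins a horizontal domino, so $\tau_b = -(\mu_1+1)$ by Proposition~\ref{prop-tau}(a).

If $\mu_{j-1}-\mu_j \geq 3$, let $b'$ be the box that can be added to row $j$. It begins a horizontal domino, so $\tau_{b'} = -(\mu_j+1)$. If $\mu_{j-1}-\mu_j=1$, then by minimality of $j$, a box $b'$ can be added to row $j-1$. It begins a vertical domino, so $\tau_{b'} = -\mu_{j-1}$. In both cases $\tau_{b'} \neq \tau_b$. This is impossible if $b'=b$, and it contradicts Proposition~\ref{prop-tau}(c) otherwise.
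\end{proof}

\begin{cor}
Let $\dim Z \geq 2$ and $N \geq 7$. In each of the types B, C, and D, there is a Billey--Haiman polynomial in the variables $x, z_1, z_2$ no positive multiple of which is the character of a Schubert module. In types B and C, one may take $w = 3\,4\,\bar 2\,\bar 1$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm-bkt}, a multiple of $\Theta_{43}(x;z_1,z_2)$ occurs in each type. On a module with such a character, $v^{(a)}$ and $E_{a'a}$ act by zero for $a>2$, for reasons of weight. A Schubert module therefore remains one when $Z$ is replaced by $\langle f_1, f_2 \rangle$, and Theorem~\ref{thm-main} applies.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm-main} rules out a family of Schubert modules for all Billey--Haiman polynomials, but it does not decide every individual case. We have not treated theta polynomials with parts at most $k$, or signed permutations with more than one descent. For $k \geq 2$, every module that exists in our range can be taken to be an ordinary Schur module of $U$. It would be interesting to know whether modules from type A account for all theta polynomials with $k \geq 2$ that admit Schubert modules.

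The negative result concerns the algebra $\p$ and the conditions (S1) and (S2). Without these conditions the question is empty, since one may let $\Hom(Z,V)$ act by zero on a direct sum of tensor products of simple $\q$-modules with modules from \cite{KP}. We used (S2) only at the end of the proof of Proposition~\ref{prop-split}, and we do not know which theta polynomials are characters of modules satisfying (S1) alone.

Finally, the modules of Proposition~\ref{prop-one} raise a question about tensor products. Tensor products of Kra\'skiewicz--Pragacz modules have filtrations by modules of the same kind (see \cite{Pragacz}). One may ask whether an analogous statement holds for $k=1$. This would give a representation-theoretic meaning to the Schubert structure constants of the submaximal isotropic Grassmannians.

\end{document}
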